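\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2.6cm,bottom=2.6cm]{geometry}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ot}{ot}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\emin}{e_{\min}}
\newcommand{\Xiad}{\Xi_{\mathrm{ad}}}
\newcommand{\Ximin}{\Xi_{\min}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The growth rates of all free-by-cyclic groups form a well-ordered set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

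\begin{abstract}
The exponential growth rate of a group can be regarded as an algebraic counterpart of hyperbolic volume. We prove a J{\o}rgensen--Thurston theorem for free-by-cyclic groups: the growth rates of all such groups, of all ranks and with respect to all finite generating sets, form a single well-ordered set, and each rate greater than $1$ is attained by only finitely many groups. The order type of this set lies between $\omega^{\omega^2}$ and $\omega^{\omega^\omega}$, so it exceeds that of the set of volumes of hyperbolic $3$-manifolds. The well-ordering extends to the class of all finitely generated groups whose commutator subgroup is locally free and non-abelian. We also show that the growth rate is a continuous function of the marked group on this class.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{free-by-cyclic} group we mean a semidirect product $F \rtimes \langle t \rangle$ of a free group $F$ of finite rank with an infinite cyclic group. For a group $G$ with a finite generating set $S$, let $B_n(G,S)$ be the set of elements of word length at most $n$. The number
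\[
e(G,S) \coloneqq \lim_{n \to \infty} |B_n(G,S)|^{1/n}
\]
is the (exponential) \emph{growth rate} of the pair $(G,S)$, and we write $\xi(G)$ for the set of values it takes as $S$ varies.

J{\o}rgensen and Thurston proved that the volumes of complete finite-volume hyperbolic $3$-manifolds form a well-ordered set of order type $\omega^\omega$, and that only finitely many manifolds have any given volume \cite{Thurston}. Fujiwara--Sela \cite{FS} discovered that growth rates behave in a similar way: $\xi(G)$ is well ordered for every hyperbolic group $G$. Fujiwara \cite{Fujiwara} extended this to many equationally Noetherian groups acting acylindrically on hyperbolic spaces. Kudlinska--Valiunas \cite{KV} then showed that every free-by-cyclic group $G$ is equationally Noetherian, deduced that $\xi(G)$ is well ordered, and proposed $\emin(G) \coloneqq \min \xi(G)$ as a notion of volume for $G$.

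These results on growth take place inside one fixed group, whereas the theorem of J{\o}rgensen and Thurston compares different manifolds with each other. In particular, they do not describe the set of values of $\emin$. Here we let the group vary. Put
\[
\Xi \coloneqq \bigcup \{ \xi(G) \mid G \text{ is free-by-cyclic} \}.
\]

\begin{thm} \label{thm:main}
The set $\Xi$ is well ordered. For every $\lambda > 1$ there are, up to isomorphism, only finitely many free-by-cyclic groups $G$ with $\lambda \in \xi(G)$.
\end{thm}

Thus $\emin$ is a finite-to-one invariant of free-by-cyclic groups of exponential growth, and its values are well ordered. Note that a bound on $\emin(G)$ gives no bound on the rank of $F$. For instance, every torus knot group has $\emin \leq 3$.

We deduce Theorem~\ref{thm:main} from a more general statement. Let $\mathcal{C}$ be the class of finitely generated groups $G$ whose commutator subgroup $G'$ is locally free and non-abelian. It contains every non-soluble finitely generated subgroup of a free-by-cyclic group, or of an ascending HNN extension of a free group of any rank.

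\begin{thm} \label{thm:general}
The following hold.
\begin{enumerate}
\item \label{it:gen-wo} The set $\bigcup_{G \in \mathcal{C}} \xi(G)$ is well ordered.
\item \label{it:gen-fin} For every $\lambda$ there are, up to isomorphism, only finitely many pairs $(G,S)$ such that $G \in \mathcal{C}$ has trivial centre and $e(G,S) = \lambda$.
\item \label{it:gen-jor} For every $\lambda$ there are finitely many pairs $(L_i,T_i)$ with $e(L_i,T_i) \leq \lambda$ and with the following property. If $G \in \mathcal{C}$ has trivial centre and $e(G,S) \leq \lambda$, then for some $i$ there is an epimorphism $L_i \to G$ taking $T_i \cup \{1\}$ onto $S \cup \{1\}$.
\end{enumerate}
\end{thm}

Part~\ref{it:gen-jor} corresponds to J{\o}rgensen's theorem that the hyperbolic $3$-manifolds of bounded volume are all obtained from finitely many manifolds by Dehn filling. The hypothesis on the centre is needed because adding central elements to $S$ does not change the growth rate.

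We now sketch the proof. The overall plan is that of Fujiwara--Sela. Given a sequence of pairs $(G_i,S_i)$ with bounded growth rates, one bounds $|S_i|$ and passes to a limit $(L,S)$ in the space of marked groups. One then shows that $e(G_i,S_i) \to e(L,S)$, that $G_i$ is eventually a quotient of $L$, and that proper quotients of $L$ grow more slowly. In \cite{FS,Fujiwara,KV} these steps rely on an action of one group on one hyperbolic space, with constants that depend on the action. We replace the action by two tools which apply to the whole class at once.

The first is a product set inequality (Proposition~\ref{prop:product}). If $x$ and $y$ are non-commuting elements of a free group, then an explicit set $P$ of six words in $x$ and $y$ satisfies $|APX| \geq \frac12 |A||X|$ for all finite sets $A$ and $X$. Applying this inside $G'$, we find that
\[
e(G,S)^n \leq |B_n(G,S)| \leq 2(2n+1)^{|S|}\, e(G,S)^{n+24}
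\]
for all $G \in \mathcal{C}$, all $S$ and all $n$. Hence a ball of large radius determines the growth rate up to an explicit error, which depends only on the radius and on $|S|$. The same inequality gives the bound on the number of generators and the strict decrease under quotients.

The second tool is difference algebra. We encode a marked group in $\mathcal{C}$, up to its centre, by a translation-invariant prime ideal in a polynomial ring whose variables are indexed by a lattice. The ideal is built from the representations of $G'$ in $\SL_2(\CC)$. A classical elimination argument then shows that the groups near a limit are quotients of it. As a by-product, $\mathcal{C}$ is an equationally Noetherian family in the sense of Groves--Hull \cite{GH} (Corollary~\ref{cor:en}). In particular we recover Theorem~1.1 and Corollary~1.2 of \cite{KV}, without using train tracks or relative hyperbolicity.

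\medskip

Our next result concerns the order type $\ot(\Xi)$, and here free-by-cyclic groups differ from $3$-manifolds. Call a finite generating set $S$ of a free-by-cyclic group $G$ \emph{adapted} if $S \subseteq F \cup Ft$ for some decomposition $G = F \rtimes \langle t \rangle$ with $F$ free of finite rank. Let $\Xiad \subseteq \Xi$ be the set of growth rates of adapted generating sets, and let $\Ximin \subseteq \Xi$ be the set of values of $\emin$ on free-by-cyclic groups.

\begin{thm} \label{thm:types}
We have
\[
\omega^{\omega^2} = \ot(\Xiad) \leq \ot(\Xi) \leq \omega^{\omega^\omega} \qquad \text{and} \qquad \ot(\Ximin) \geq \omega^\omega.
\]
\end{thm}

For comparison, $\xi(G)$ has order type $\omega^\omega$ when $G$ is a non-abelian free group or a hyperbolic surface group \cite{FS}. We have not determined the exact order types of $\Xi$ and $\Ximin$.

Several ingredients have antecedents. The set $P$ plays the role of the \emph{separators} of \cite{FS}, and product sets in free and hyperbolic groups have been studied by Razborov \cite{Razborov}, Safin \cite{Safin} and Delzant--Steenbock \cite{DS}. Strict decrease of the growth rate under quotients, or \emph{growth tightness}, is known for hyperbolic groups \cite{AL} and free products \cite{Sambusetti}, and was recently proved for all acylindrically hyperbolic groups by Ding--Yang \cite{DY}. We need it for limits which are not given with an action on a hyperbolic space, and we adapt the usual method of inserting elements of the kernel into geodesic words. The use of $\SL_2$ to prove Noetherianity goes back to Guba \cite{Guba}, and Borisov--Sapir \cite{BS} studied mapping tori through the dynamics of the monodromy on a representation variety.

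\medskip

Section~\ref{s:background} collects preliminaries on marked groups and derived sets. The product set inequality is proved in Section~\ref{s:product} and applied to growth in Section~\ref{s:growth}. Section~\ref{s:ideals} contains the difference algebra. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{s:well-ordering}, and Theorem~\ref{thm:types} in Section~\ref{s:types}.

\section{Background}
\label{s:background}

\subsection{Marked groups and growth}

Let $\FF_m$ denote the free group on $x_1,\ldots,x_m$. An \emph{$m$-marked group} is a group $G$ with a generating tuple $S = (s_1,\ldots,s_m)$, in which repeated and trivial entries are allowed. We identify it with the kernel of the map $\FF_m \to G$ given by $x_i \mapsto s_i$. The set $\mathcal{G}_m$ of $m$-marked groups is then a closed subset of $\{0,1\}^{\FF_m}$, so it is compact and metrisable. One marked group is a \emph{quotient} of another if its kernel contains the kernel of the other.

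When the marking is understood we write $B_n$ and $e(G)$ for $B_n(G,S)$ and $e(G,S)$. For each $n$ the function $|B_n|$ is locally constant on $\mathcal{G}_m$. We have $e(G) \leq 2m$, and $e$ does not increase on passing to a quotient. The cardinalities of balls and of spheres are submultiplicative. Hence $|B_n| \geq e(G)^n$, and if $G$ is infinite then at least $e(G)^n$ elements have length exactly $n$.

\begin{lem} \label{lem:central}
Let $G$ be an $m$-marked group and let $K \unlhd G$ satisfy $K \cap G' = \{1\}$. Then $K$ is central and $e(G/K) = e(G)$.
\end{lem}

\begin{proof}
We have $[K,G] \leq K \cap G' = \{1\}$. The group $G$ embeds in $G/K \times G/G'$, and $B_n$ meets at most $(2n+1)^m$ cosets of $G'$. So the fibres of the map from $B_n$ onto the ball of radius $n$ in $G/K$ have at most $(2n+1)^m$ elements.
\end{proof}

\subsection{Universally free groups}

Call a group \emph{universally free} if it satisfies every universal first-order sentence that holds in all free groups. Locally free groups are universally free. In a universally free group:
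\begin{enumerate}[label=(U\arabic*)]
\item \label{U1} commutation is a transitive relation on non-trivial elements;
\item \label{U2} if $x$ commutes with $yxy^{-1}$, then $x$ commutes with $y$;
\item \label{U3} two non-commuting elements generate a free group of rank two.
\end{enumerate}
By \ref{U1}, the centraliser of a pair of non-commuting elements is trivial.

Let $\mathcal{U}$ be the class of finitely generated groups $G$ such that $G'$ is universally free and non-abelian, and let $\mathcal{U}_m \subseteq \mathcal{G}_m$ be the set of $m$-marked groups in $\mathcal{U}$. Thus $\mathcal{C} \subseteq \mathcal{U}$.

\begin{lem} \label{lem:test}
Let $G \in \mathcal{U}$ be generated by a finite set $S$, and let $c \in G' \setminus \{1\}$.
\begin{enumerate}
\item \label{it:test-pair} There is an element $d \in \{ scs^{-1} \mid s \in S \}$ which does not commute with $c$.
\item \label{it:test-set} For such $d$, the centraliser in $G$ of the set
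\[
\Sigma(c,d) \coloneqq \{c,d\} \cup \{ s^{-1}cs,\ s^{-1}ds \mid s \in S \}
\]
is the centre $Z(G)$.
\item \label{it:test-centre} We have $Z(G) \cap G' = \{1\}$. The group $G/Z(G)$ has trivial centre, and its commutator subgroup is isomorphic to $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the centraliser of $c$ in $G'$, which is abelian by \ref{U1}. If \ref{it:test-pair} fails, then \ref{U1} gives $sMs^{-1} = M$ for all $s \in S$, so $M$ is normal in $G$. Then $M = G'$ by \ref{U2}, a contradiction.

Suppose that $u \in G$ centralises $\Sigma(c,d)$, and let $s \in S$. Both $u$ and $sus^{-1}$ commute with $c$ and $d$. Hence so does $u^{-1}sus^{-1} \in G'$, which is therefore trivial. This proves \ref{it:test-set}.

Finally, $G'$ has trivial centre, so $Z(G) \cap G' = \{1\}$. If the image of $g$ in $G/Z(G)$ is central, then $[g,G] \subseteq Z(G) \cap G'$, and so $g \in Z(G)$. This gives \ref{it:test-centre}.
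\end{proof}

\begin{lem} \label{lem:closed}
For any subgroup $W \leq \FF_m$, the set of marked groups in which the image of $W$ is universally free is closed in $\mathcal{G}_m$. The set $\mathcal{U}_m$ is also closed.
\end{lem}

\begin{proof}
The truth value of a quantifier-free formula at a given tuple of elements of $W$ is a locally constant function on $\mathcal{G}_m$. This proves the first claim. For the second, take $W = \FF_m'$. By Lemma~\ref{lem:test}\ref{it:test-pair}, if $G'$ is universally free, then it is non-abelian if and only if one of the finitely many words $\big[[x_i,x_j],\, x_k[x_i,x_j]x_k^{-1}\big]$ is non-trivial in $G$.
\end{proof}

\subsection{Derived sets and ordinals}

For a topological space $Y$ and an ordinal $\alpha$, let $Y^{(\alpha)}$ be the $\alpha$-th Cantor--Bendixson derived set. Thus $Y^{(0)} = Y$, the set $Y^{(\alpha+1)}$ consists of the non-isolated points of $Y^{(\alpha)}$, and one takes intersections at limit ordinals. We use three standard facts.
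\begin{enumerate}[label=(D\arabic*)]
\item \label{D1} If $f \colon Y \to Z$ is a continuous surjection of compact metrisable spaces, then $Z^{(\alpha)} \subseteq f(Y^{(\alpha)})$. Equality holds if $f$ is finite-to-one.
\item \label{D2} We have $Y^{(\alpha)} \times Z^{(\beta)} \subseteq (Y \times Z)^{(\alpha+\beta)}$.
\item \label{D3} Let $W \subseteq \mathbb{R}$ be well ordered, with closure $\overline{W}$, and let $\alpha \geq 1$. If $\overline{W}^{(\alpha)} \neq \varnothing$ then $\ot(W) \geq \omega^\alpha$, and if $\overline{W}^{(\alpha)} = \varnothing$ then $\ot(W) \leq \omega^\alpha$.
\end{enumerate}
The first two follow by transfinite induction. For the third, $\overline{W}$ is well ordered and homeomorphic to its order type, and $W$ contains all of its isolated points. The $\alpha$-th derived set of an ordinal consists of the non-zero multiples of $\omega^\alpha$ below it.

\section{Product sets}
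\label{s:product}

For elements $x$ and $y$ of a group, put
\[
P(x,y) \coloneqq \big\{ x^i \cdot yxy^{-1} \cdot x^{-j} \;\big|\; i \in \{-1,0,1\},\ j \in \{0,1\} \big\}.
\]
This section is devoted to the following inequality.

\begin{prop} \label{prop:product}
Let $N$ be a universally free group, and let $x,y \in N$ be non-commuting elements. Then for all finite subsets $A,X \subseteq N$ we have
\[
|A \cdot P(x,y) \cdot X| \geq \tfrac12 |A||X|.
\]
\end{prop}

Let $F$ be a free group and let $\mathcal{T}$ be its Cayley tree with respect to a basis, so that $F$ is the vertex set of $\mathcal{T}$. A \emph{half-tree} is one of the two subtrees obtained by deleting the interior of an edge.

\begin{lem} \label{lem:leaves}
Let $U$ be a half-tree, and let $p_1,p_2,p_3 \in F$ be such that $p_1U$, $p_2U$ and $p_3U$ are pairwise disjoint. Then for every finite $A \subseteq F$ there is a subset $D \subseteq A\{p_1,p_2,p_3\}$ with $|D| \geq |A|$ such that the half-trees $gU$, for $g \in D$, are pairwise disjoint.
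\end{lem}

\begin{proof}
We may assume that $A \neq \varnothing$. Let $u \in U$ be the endpoint of the edge defining $U$, and let $v$ be the median of $p_1u$, $p_2u$ and $p_3u$. If $\{i,j,k\} = \{1,2,3\}$, then the geodesic from $p_ju$ to $p_ku$ contains $v$ and avoids $p_iU$. Hence $v$ lies in none of the $p_iU$. In particular, $v$ has degree three in the tripod spanned by the $p_iu$.

Let $Y$ be the finite subtree spanned by the vertices $ap_iu$, for $a \in A$ and $1 \leq i \leq 3$. The $|A|$ vertices $av$ are distinct and have degree at least three in $Y$. Therefore $Y$ has at least $|A|$ leaves. Write each leaf in the form $gu$ with $g = ap_i$, and let $D$ be the set of elements $g$ obtained in this way.

For $g = ap_i \in D$, the vertex $av$ lies in $Y$ but not in $gU$, so $Y$ contains the edge defining $gU$. Since $gu$ is a leaf, it follows that $Y \cap gU = \{gu\}$. Thus $gu$ is the nearest point of $Y$ to every point of $gU$. Distinct elements of $D$ therefore give disjoint half-trees.
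\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
For fixed values of $|A|$ and $|X|$ the assertion is a universal sentence, so we may assume that $N = F$ is free.

Put $x' = yxy^{-1}$. The elements $x$ and $x'$ have the same translation length $\ell$ on $\mathcal{T}$. Let $\gamma$ and $\gamma'$ be their axes. Let $I \subseteq \gamma$ be the nearest-point projection of $\gamma'$ to $\gamma$, and let $I' \subseteq \gamma'$ be the projection of $\gamma$ to $\gamma'$. Either $I = I' = \gamma \cap \gamma'$, or $I$ and $I'$ are single vertices. If $\gamma \cap \gamma'$ contained a segment of length $\ell$, then $x$ would agree with $x'$ or with $(x')^{-1}$ at a vertex. As the action is free, we would get $x' = x^{\pm 1}$, contrary to \ref{U2}. So $I$ and $I'$ have length at most $\ell-1$, and in particular $x'I' \cap I' = \varnothing$.

We claim that if a half-tree $V$ meets $\gamma$ but not $\gamma'$, then the three half-trees $x^ix'V$, for $i \in \{-1,0,1\}$, are pairwise disjoint. Indeed, $V$ projects to a single vertex of $\gamma'$, and this vertex lies in $I'$. Hence $x'V$ projects to a vertex of $\gamma'$ outside $I'$, so $x'V$ is disjoint from $\gamma$. It follows that $x'V$ projects to a single vertex of $\gamma$. Its three translates project to three distinct vertices, which proves the claim.

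Identify the vertices of $\gamma$ with $\ZZ$ so that $x$ acts by adding $\ell$ and the largest vertex of $I$ is $0$. Then $I \subseteq [1-\ell,0]$. Let $U^- \ni 0$ and $U^+ \ni 1$ be the half-trees defined by the edge $[0,1]$. Both $U^+$ and $x^{-1}U^-$ meet $\gamma$ and avoid $\gamma'$. By the claim, each of $U^+$ and $U^-$ has three pairwise disjoint translates by elements of $P(x,y)$.

Choose $U \in \{U^+,U^-\}$ containing at least half of $X$, and let $D \subseteq A \cdot P(x,y)$ be given by Lemma~\ref{lem:leaves}. The sets $g(X \cap U)$, for $g \in D$, are pairwise disjoint subsets of $A \cdot P(x,y) \cdot X$, and the inequality follows.
\end{proof}

\section{Uniform growth estimates}
\label{s:growth}

We now use Proposition~\ref{prop:product} to control growth in the class $\mathcal{U}$. The basic estimate is the following.

\begin{prop} \label{prop:estimate}
Let $G \in \mathcal{U}_m$. For all $n \geq 0$ and $g \in G$ we have $|B_n \cap gG'| \leq 2e(G)^{n+24}$. Consequently,
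\[
e(G)^n \leq |B_n| \leq 2(2n+1)^m e(G)^{n+24}.
\]
\end{prop}

\begin{proof}
Let $c$ be a non-trivial commutator of two generators, and let $d$ be as in Lemma~\ref{lem:test}\ref{it:test-pair}. Then $c \in B_4$ and $d \in B_6$, so $P \coloneqq P(c,d)$ lies in $B_{24} \cap G'$.

Put $A = B_n \cap gG'$. Write $B_k = \bigsqcup_j X_jh_j$, where $X_j \subseteq G'$ and the $h_j$ lie in distinct cosets of $G'$. The sets $APX_jh_j$ also lie in distinct cosets of $G'$. Applying Proposition~\ref{prop:product} to the subsets $g^{-1}A$ and $X_j$ of $G'$, we get
\[
|B_{n+24+k}| \geq \sum_j |(g^{-1}A) P X_j| \geq \tfrac12 |A||B_k|.
\]
By induction $|B_{i(n+24)}| \geq (|A|/2)^i$ for all $i$, and so $e(G)^{n+24} \geq |A|/2$. The last assertion follows because $B_n$ meets at most $(2n+1)^m$ cosets of $G'$.
\end{proof}

\begin{cor} \label{cor:continuous}
The function $e$ is continuous on $\mathcal{U}_m$.
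\end{cor}

\begin{proof}
Since $e \leq 2m$, Proposition~\ref{prop:estimate} shows that the locally constant functions $\frac1n \log |B_n|$ converge uniformly to $\log e$ on $\mathcal{U}_m$.
\end{proof}

\begin{cor} \label{cor:generators}
For every $\lambda \geq 1$ there is an integer $m(\lambda)$ such that $|S| \leq m(\lambda)$ whenever $G \in \mathcal{U}$ has trivial centre and $S$ is a finite generating set with $e(G,S) \leq \lambda$.
\end{cor}

\begin{proof}
Choose $c$ and $d$ as in the proof of Proposition~\ref{prop:estimate}, so that $\Sigma(c,d) \subseteq B_8 \cap G'$. Conjugation by $s \in S$ gives a map $\Sigma(c,d) \to B_{10} \cap G'$, and this map determines $s$ by Lemma~\ref{lem:test}\ref{it:test-set}. Both sets have at most $M = 2\lambda^{34}$ elements, so $|S| \leq M^M$.
\end{proof}

We turn to growth tightness. The idea is to fix a geodesic word in the quotient and to count its lifts of slightly greater length. These lifts all lie in one coset of $G'$, so the factor $(2n+1)^m$ does not appear.

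\begin{prop} \label{prop:tight}
Let $G \in \mathcal{U}_m$, and let $K$ be a normal subgroup of $G$ which is not central. Then $e(G/K) < e(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:central} we have $K \cap G' \neq \{1\}$, so we may assume that $K \leq G'$. Put $Q = G/KZ(G)$ and $\mu = e(Q)$. Since $KZ(G) \cap G' = K$, Lemma~\ref{lem:central} gives $\mu = e(G/K)$. We have $e(G) > 1$ by \ref{U3}, so we may assume that $\mu > 1$. In particular, $Q$ is infinite.

Choose $c \in K \setminus \{1\}$, and let $d$ and $\Sigma = \Sigma(c,d)$ be as in Lemma~\ref{lem:test}. The sets $\Sigma$ and $P = P(c,d)$ lie in $K$. Choose $C$ such that they lie in $B_C$, and then choose an integer $n$ such that
\[
\nu \coloneqq \tfrac12 n^{1/|\Sigma|} > \mu^{2C}.
\]

Let $k \geq 1$ and let $q \in Q$ have length $kn$. Fix a geodesic word for $q$, and let $u_i \in G$ be represented by its prefix of length $i$. The $u_i$ are distinct modulo $Z(G)$. By Lemma~\ref{lem:test}\ref{it:test-set}, the maps $\Sigma \to K$ given by conjugation by the $u_i$ are therefore distinct. For $1 \leq j \leq k$, put
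\[
A_j = \bigcup_{(j-1)n < i \leq jn} u_i \Sigma u_i^{-1} \qquad \text{and} \qquad P_j = u_{jn} P u_{jn}^{-1}.
\]
There are at least $n$ distinct maps $\Sigma \to A_j$, so $|A_j| \geq 2\nu$. Each $P_j$ has the form $P(x,y)$ for non-commuting $x,y \in G'$. Applying Proposition~\ref{prop:product} $k$ times, from right to left, we see that the set
\[
A_1P_1A_2P_2 \cdots A_kP_k \, u_{kn}
\]
has at least $\nu^k$ elements. Each of them is obtained by inserting $2k$ elements of $\Sigma \cup P$ into the chosen word. Hence each of them lies in $B_{k(n+2C)}$ and maps to $q$.

There are at least $\mu^{kn}$ choices of $q$, so $|B_{k(n+2C)}| \geq \mu^{kn}\nu^k$. Letting $k \to \infty$, we obtain $e(G)^{n+2C} \geq \mu^n \nu > \mu^{n+2C}$.
\end{proof}

\section{Invariant prime ideals}
\label{s:ideals}

Fix an epimorphism $\theta \colon \FF_m \to \ZZ^r$ with $r \geq 1$. Let $\mathcal{Y}_\theta \subseteq \mathcal{G}_m$ be the closure of the set of normal subgroups $K \unlhd \FF_m$ such that $K \leq \ker\theta$ and $(\ker\theta)/K$ is locally free. In this section we establish the following finiteness properties of $\mathcal{Y}_\theta$.

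\begin{prop} \label{prop:noetherian}
Every $L \in \mathcal{Y}_\theta$ has a neighbourhood in $\mathcal{Y}_\theta$ consisting of quotients of $L$. Moreover, $\mathcal{Y}_\theta^{(\omega^{r+1})} = \varnothing$.
\end{prop}

For $1 \leq i \leq m$ and $a \in \ZZ^r$, let $X_{i,a}$ be a $2 \times 2$ matrix of indeterminates. Let $R$ be the polynomial ring over $\QQ$ in all of their entries. An element $b \in \ZZ^r$ acts on $R$ by the automorphism $\sigma_b \colon X_{i,a} \mapsto X_{i,a+b}$. Let $\mathcal{P}$ be the set of $\ZZ^r$-invariant prime ideals of $R$ containing all the polynomials $\det X_{i,a} - 1$. This is a closed subset of $\{0,1\}^R$, so it is a compact metrisable space.

We first prove the analogue of Proposition~\ref{prop:noetherian} for $\mathcal{P}$, and then map $\mathcal{P}$ to $\mathcal{G}_m$. The next two lemmas are versions of classical results, and we include proofs of the forms we need. The first is the elimination argument behind the basis theorem for difference ideals \cite{RR,Cohn}; see also \cite{Levin}. The second rests on the well-ordering of dimension polynomials, due to Sit \cite{Sit}; see also \cite{AP}.

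\begin{lem} \label{lem:ritt}
Every $\fp \in \mathcal{P}$ has a neighbourhood in $\mathcal{P}$ consisting of ideals which contain $\fp$.
\end{lem}

\begin{proof}
Name the variables $y_{j,a}$, for $1 \leq j \leq 4m$ and $a \in \ZZ^r$, so that $\sigma_b y_{j,a} = y_{j,a+b}$. Every element of $R$ has a translate in the subring $R^+$ generated by the variables with $a \in \NN^r$, where $0 \in \NN$. So we consider only these variables. Order them lexicographically by $(|a|,a_1,\ldots,a_r,j)$, where $|a| = a_1 + \cdots + a_r$. This order has type $\omega$, and it is preserved by $\sigma_b$ for $b \in \NN^r$.

For a variable $v$, let $d(v) \in \{1,2,\ldots,\infty\}$ be the degree of its image in the fraction field of $R/\fp$ over the subfield generated by the smaller variables. Since $\ZZ^r$ acts on the fraction field, we have $d(\sigma_b v) \leq d(v)$ for $b \in \NN^r$. By Dickson's lemma, for each $j$ the set of pairs $(a,d(y_{j,a})) \in \NN^{r+1}$ with $d(y_{j,a}) < \infty$ has finitely many minimal elements in the product order. So there are variables $v_1,\ldots,v_k$ of finite degree such that every variable $v$ of finite degree has the form $\sigma_b v_i$, with $b \in \NN^r$ and $d(v) = d(v_i)$.

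Clearing denominators in a minimal polynomial, choose $f_i \in \fp$ which has degree $d(v_i)$ in $v_i$, whose coefficients are polynomials in smaller variables, and whose leading coefficient $g_i$ is not in $\fp$. The ideals $\fq \in \mathcal{P}$ with $f_i \in \fq$ and $g_i \notin \fq$ for all $i$ form a neighbourhood of $\fp$. Let $\fq$ be one of them and let $f \in \fp \cap R^+$. We show that $f \in \fq$ by induction on the largest variable $v$ occurring in $f$. If $f$ is constant then $f = 0$.

Suppose first that the degree of $f$ in $v$ is less than $d(v)$. Then all coefficients of $f$, as a polynomial in $v$, lie in $\fp$. They lie in $\fq$ by induction, and so $f \in \fq$.

Otherwise $d(v)$ is finite, and we write $v = \sigma_b v_i$ as above. Division with remainder gives
\[
(\sigma_b g_i)^n f = h \cdot \sigma_b f_i + f'
\]
for some $n \geq 0$ and $h \in R^+$, where $f'$ involves no variable larger than $v$ and has degree less than $d(v)$ in $v$. Then $f' \in \fp$, so $f' \in \fq$ by the argument of the previous paragraph. Since $\fq$ is invariant, it contains $\sigma_b f_i$ but not $\sigma_b g_i$. Since it is prime, it contains $f$.
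\end{proof}

\begin{lem} \label{lem:rank}
We have $\mathcal{P}^{(\omega^{r+1})} = \varnothing$.
\end{lem}

\begin{proof}
We keep the notation of the previous proof. Let $R_n \subseteq R^+$ be generated by the variables with $|a| \leq n$, and let $h_\fp(n)$ be the transcendence degree of $R_n/(\fp \cap R_n)$ over $\QQ$. If $\fp \subsetneq \fq$, then $\fp \cap R_n \subsetneq \fq \cap R_n$ for all large $n$, and hence $h_\fq(n) < h_\fp(n)$ for all large $n$.

The number $h_\fp(n)$ counts the variables $v$ of $R_n$ with $d(v) = \infty$. For each $j$, the set $\{ a \in \NN^r \mid d(y_{j,a}) < \infty \}$ is closed under addition of $\NN^r$, so it is the set of exponents of a monomial ideal. Its complement has as many points with $|a| \leq n$ as there are monomials of degree $n$ in $r+1$ variables outside the extension of this ideal. Thus, for large $n$, the function $h_\fp$ is the Hilbert polynomial of a disjoint union of $4m$ closed subschemes of $\mathbb{P}^r$.

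By Gotzmann's representation of Hilbert polynomials \cite[Theorem~4.3.2]{BH}, there is a unique, possibly empty, sequence of integers $r \geq c_1 \geq \cdots \geq c_k \geq 0$ such that
\[
h_\fp(n) = \sum_{i=1}^k \binom{n + c_i - i + 1}{c_i} \qquad \text{for all large } n.
\]
Put $\rho(\fp) = \omega^{c_1} + \cdots + \omega^{c_k} < \omega^{r+1}$. By cancelling common initial terms and comparing degrees, we see that one such polynomial is eventually smaller than another exactly when its ordinal is smaller. So $\fp \subsetneq \fq$ implies $\rho(\fq) < \rho(\fp)$.

By Lemma~\ref{lem:ritt}, every $\fq \neq \fp$ sufficiently close to $\fp$ has $\rho(\fq) < \rho(\fp)$. It follows by transfinite induction that $\rho \geq \alpha$ on $\mathcal{P}^{(\alpha)}$, which proves the lemma.
\end{proof}

Let $\Gamma$ be the graph with vertex set $\ZZ^r$ and, for all $i$ and $a$, an edge labelled $x_i$ from $a$ to $a + \theta(x_i)$. Then $\pi_1(\Gamma,0) = \ker\theta$. We attach the matrix $X_{i,a}$ to this edge, and its adjugate to the reversed edge. An element $w \in \FF_m$ labels a reduced path from $0$ to $\theta(w)$; let $X_w$ be the product of the matrices along this path. Modulo any $\fp \in \mathcal{P}$ we have $X_{vw} = X_v \, \sigma_{\theta(v)}(X_w)$. Hence $w \mapsto (X_w,\theta(w))$ defines a homomorphism
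\[
\FF_m \to \SL_2(R/\fp) \rtimes \ZZ^r.
\]
Let $\kappa(\fp)$ be its kernel. An element $w \in \ker\theta$ lies in $\kappa(\fp)$ if and only if the four entries of $X_w - I$ lie in $\fp$. So the map $\kappa \colon \mathcal{P} \to \mathcal{G}_m$ is continuous and preserves inclusions.

\begin{lem} \label{lem:realise}
We have $\mathcal{Y}_\theta \subseteq \kappa(\mathcal{P})$.
\end{lem}

\begin{proof}
The set $\kappa(\mathcal{P})$ is compact. So it suffices to show that it contains every $K \unlhd \FF_m$ such that $K \leq \ker\theta$ and $N = (\ker\theta)/K$ is locally free.

Consider pairs $(\Delta,H)$, where $\Delta \subseteq \Gamma$ is a finite connected subgraph containing $0$, and $H \leq N$ is a finitely generated subgroup containing the image of $\pi_1(\Delta,0)$. These pairs form a directed set under inclusion. An assignment of matrices in $\SL_2(\CC)$ to the edges of $\Delta$ has a \emph{holonomy} $\pi_1(\Delta,0) \to \SL_2(\CC)$, obtained by multiplying along loops. Let $V(\Delta,H)$ be the set of assignments whose holonomy is the composite of $\pi_1(\Delta,0) \to H$ with some homomorphism $\tau \colon H \to \SL_2(\CC)$.

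Such an assignment is determined by $\tau$ and by the matrices on a fixed spanning tree of $\Delta$, and these data can be chosen freely. Since $H$ is free, $V(\Delta,H)$ is the image of a power of $\SL_2(\CC)$ under a polynomial map, and so it is irreducible. Let $R_\Delta \subseteq R$ be generated by the variables attached to the edges of $\Delta$. The polynomials in $R_\Delta$ vanishing on $V(\Delta,H)$ then form a prime ideal $\fp(\Delta,H)$ of $R_\Delta$.

If $\Delta \subseteq \Delta_1$ and $H \leq H_1$, then restriction maps $V(\Delta_1,H_1)$ into $V(\Delta,H)$, so $\fp(\Delta,H) \subseteq \fp(\Delta_1,H_1)$. The union $\fp$ of all these ideals is therefore a prime ideal of $R$, and it contains each $\det X_{i,a} - 1$.

We check that $\fp$ is invariant. Fix $(\Delta,H)$ and $b \in \ZZ^r$, and choose $g \in \FF_m$ with $\theta(g) = b$. Take a pair $(\Delta_1,H_1)$ such that $\Delta_1$ contains both $\Delta + b$ and the path from $0$ labelled $g$, and such that $H_1$ contains $gHg^{-1}$. Consider a point of $V(\Delta_1,H_1)$ with homomorphism $\tau$, and let $M$ be the value of $X_g$ at this point. Restrict the assignment to $\Delta + b$ and translate it back to $\Delta$. The result has holonomy $w \mapsto M^{-1}\tau(gwg^{-1})M$, so it lies in $V(\Delta,H)$. Hence $\sigma_b \fp(\Delta,H) \subseteq \fp(\Delta_1,H_1)$. As $b$ was arbitrary, $\fp \in \mathcal{P}$.

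Finally, let $w \in \ker\theta$, and let $(\Delta,H)$ be any pair such that $\Delta$ contains the loop at $0$ labelled $w$. If $w \in K$, then $X_w = I$ on $V(\Delta,H)$. If $w \notin K$, then a faithful representation of the free group $H$ in $\SL_2(\CC)$ gives a point of $V(\Delta,H)$ at which $X_w \neq I$. Such pairs are cofinal, so $\kappa(\fp) = K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noetherian}]
Suppose that $L_i \to L$ in $\mathcal{Y}_\theta$ and that no $L_i$ is a quotient of $L$. By Lemma~\ref{lem:realise} we may write $L_i = \kappa(\fp_i)$. After passing to a subsequence, $\fp_i$ converges to some $\fp \in \mathcal{P}$, and $\kappa(\fp) = L$ by continuity. By Lemma~\ref{lem:ritt} we have $\fp \subseteq \fp_i$ for large $i$. Then $L_i$ is a quotient of $L$, a contradiction. The second assertion follows from Lemmas~\ref{lem:rank} and~\ref{lem:realise} and from \ref{D1}.
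\end{proof}

From now on, $\ab \colon \FF_m \to \ZZ^m$ denotes the abelianisation map. The following consequence will be used in Section~\ref{s:types}.

\begin{cor} \label{cor:en}
Every set $E \subseteq \FF_m$ has a finite subset $E_0$ with the following property. In any group with locally free commutator subgroup, an $m$-tuple satisfying the equations $w = 1$ for $w \in E_0$ satisfies them for all $w \in E$.
\end{cor}

\begin{proof}
Suppose not, and enumerate $E = \{w_1,w_2,\ldots\}$. For each $i$ there is a normal subgroup $K_i \unlhd \FF_m$ which contains $w_1,\ldots,w_i$ but not $E$, and such that $(\FF_m/K_i)'$ is locally free. The subgroups $K_i \cap \FF_m'$ lie in $\mathcal{Y}_\ab$. After passing to a subsequence, they converge to some $K$, and $K \leq K_i$ for large $i$ by Proposition~\ref{prop:noetherian}.

Every element of $W = \langle E \rangle$ lies in $K_i$ for large $i$, so $W \cap \FF_m' \leq K$. The group $W/(W \cap \FF_m')$ embeds in $\ZZ^m$, so it is finitely generated. Hence $W \leq K_i$ for large $i$, a contradiction.
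\end{proof}

\section{Well-ordering and finiteness}
\label{s:well-ordering}

For an epimorphism $\theta \colon \FF_m \to \ZZ^r$, put $\mathcal{X}_\theta = \mathcal{Y}_\theta \cap \mathcal{U}_m$. This space is compact by Lemma~\ref{lem:closed}. Theorems~\ref{thm:main} and~\ref{thm:general} will follow from the next statement, which corresponds to the fact that the volumes of long Dehn fillings approach the volume of the cusped manifold from below.

\begin{prop} \label{prop:filling}
Every $L \in \mathcal{X}_\theta$ has a neighbourhood in $\mathcal{X}_\theta$ in which each point $G \neq L$ is a quotient of $L$ with $e(G) < e(L)$. Consequently, $e$ is finite-to-one on $\mathcal{X}_\theta$, and $e(\mathcal{X}_\theta)$ is compact and well ordered.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:noetherian}, each $G \neq L$ close to $L$ has the form $L/K$ with $K \neq \{1\}$. The subgroup $K$ lies in the image $N$ of $\ker\theta$ in $L$. The group $N$ is universally free by Lemma~\ref{lem:closed}, and it is non-abelian since it contains $L'$. So $N$ has trivial centre, and $K$ is not central in $L$. Proposition~\ref{prop:tight} gives $e(G) < e(L)$.

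By Corollary~\ref{cor:continuous}, the image and the fibres of $e$ are compact. We have just shown that the fibres are discrete, so they are finite. Suppose that $e(G_i)$ is strictly decreasing for some sequence $G_i \in \mathcal{X}_\theta$, and let $L$ be the limit of a subsequence. Then $e(L) < e(G_i)$ for all $i$ by continuity, contrary to the first assertion.
\end{proof}

\begin{lem} \label{lem:lift}
Let $\lambda \geq 1$ and $m = m(\lambda)$. Suppose that $G \in \mathcal{C}$ has trivial centre and that $e(G,S) \leq \lambda$. Mark $G$ by listing $S$ and adding trivial entries up to length $m$. Then there is $\widetilde{G} \in \mathcal{X}_\ab \subseteq \mathcal{G}_m$ such that $e(\widetilde{G}) = e(G)$ and $G = \widetilde{G}/Z(\widetilde{G})$ as marked groups.
\end{lem}

\begin{proof}
The marking exists by Corollary~\ref{cor:generators}. Let $K$ be its kernel, and put $\widetilde{G} = \FF_m/(K \cap \FF_m')$. Then $\widetilde{G}' \cong G'$, so $\widetilde{G} \in \mathcal{X}_\ab$. The kernel of $\widetilde{G} \to G$ meets $\widetilde{G}'$ trivially. By Lemma~\ref{lem:central} it is central, and $e(\widetilde{G}) = e(G)$. It is the whole centre because $Z(G) = \{1\}$.
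\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\lambda \geq 1$, and take $\mathcal{X}_\ab \subseteq \mathcal{G}_{m(\lambda)}$. If $G \in \mathcal{C}$, then by Lemmas~\ref{lem:central} and~\ref{lem:test}\ref{it:test-centre} the group $G/Z(G)$ lies in $\mathcal{C}$, has trivial centre, and has the same growth rate as $G$ for any marking of $G$. So Lemma~\ref{lem:lift} gives
\begin{equation} \label{eq:bounded} \tag{$*$}
[1,\lambda] \cap \bigcup_{G \in \mathcal{C}} \xi(G) \subseteq e(\mathcal{X}_\ab).
\end{equation}
The right-hand side is well ordered by Proposition~\ref{prop:filling}. As $\lambda$ is arbitrary, this proves \ref{it:gen-wo}.

In Lemma~\ref{lem:lift}, the point $\widetilde{G}$ determines the pair $(G,S \cup \{1\})$ up to isomorphism. Since $e$ is finite-to-one on $\mathcal{X}_\ab$, this proves \ref{it:gen-fin}.

Finally, the set $\{ L \in \mathcal{X}_\ab \mid e(L) \leq \lambda \}$ is compact. So it is covered by the neighbourhoods, given by Proposition~\ref{prop:filling}, of finitely many of its points $L_i$. Each $\widetilde{G}$, and hence each $G$, is a quotient of some $L_i$. This proves \ref{it:gen-jor}.
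\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G = F \rtimes \langle t \rangle$. If $F$ is abelian then $G$ is virtually abelian and $\xi(G) = \{1\}$. Otherwise $F' \leq G' \leq F$, so $G \in \mathcal{C}$. Hence $\Xi$ is well ordered by Theorem~\ref{thm:general}\ref{it:gen-wo}.

Now fix $\lambda > 1$ and suppose that $\lambda \in \xi(G)$. By Theorem~\ref{thm:general}\ref{it:gen-fin}, there are finitely many possibilities for $Q = G/Z(G)$. Suppose that $Z(G) \neq \{1\}$. Since $Z(G) \cap F = \{1\}$, the centre is infinite cyclic and $F$ embeds in $Q$ with finite index. So $Q$ is finitely generated and virtually free. The group $H^2(Q;\ZZ)$ is then finitely generated and, by the transfer, annihilated by $[Q:F]$. It is therefore finite, and $Q$ has only finitely many central extensions by $\ZZ$.
\end{proof}

\section{Order types}
\label{s:types}

It remains to prove Theorem~\ref{thm:types}. The upper bounds come from Proposition~\ref{prop:noetherian}, so most of the work lies in constructing examples.

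Both constructions use the following observation. Let $H$ be the fundamental group of a finite tree of groups whose vertex and edge groups are infinite cyclic, and let $\psi \colon H \to \ZZ$ be an epimorphism which is injective on the vertex groups. Then $\ker\psi$ acts freely on the Bass--Serre tree. The quotient graph is finite, because each stabiliser maps to a subgroup of finite index in $\ZZ$. Hence $\ker\psi$ is free of finite rank, and $H$ is free-by-cyclic.

\subsection{Adapted generating sets}

We start from two-generator groups with arbitrarily long chains of centralisers. Groups of this shape appear in the work of Meskin--Pietrowski--Steinberg \cite{MPS}. Let $p_1,p_2,\ldots$ be distinct primes, and for $k \geq 2$ put
\[
H_k = \langle a_0,\ldots,a_k \mid a_{i-1}^{p_i} = a_i^{p_i} \text{ for } 1 \leq i \leq k \rangle.
\]
The relations give
\[
a_i^{p_1 \cdots p_i} = a_0^{p_1 \cdots p_i} \qquad \text{and} \qquad a_i^{p_{i+1} \cdots p_k} = a_k^{p_{i+1} \cdots p_k}.
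\]
The two exponents are coprime, so $H_k$ is generated by $a_0$ and $a_k$. Let $N_k$ be the kernel of the map $H_k \to \ZZ$ sending every $a_i$ to $1$. Then $N_k$ is free of finite rank and $H_k = N_k \rtimes \langle a_0 \rangle$. Let $\mathcal{Z} \subseteq \mathcal{G}_3$ be the closure of the set of marked groups $(H_k,(a_0,a_k,x))$, where $k \geq 2$ and $x \in N_k$.

\begin{lem} \label{lem:omega}
Each $N_k$ is non-abelian, and $\mathcal{Z}^{(\omega)} \neq \varnothing$.
\end{lem}

\begin{proof}
Fix $k$. For $0 \leq i \leq k$, let $z_i = a_0^{p_1 \cdots p_i}$ and let $C_i$ be the centraliser of $z_i$ in $N_k$. Then $C_0 \leq C_1 \leq \cdots \leq C_k$. We claim that each $C_{i-1}$ has infinite index in $C_i$.

The element $z_i$ is a power of both $a_{i-1}$ and $a_i$, so $h = a_{i-1}^{-1}a_i$ lies in $C_i$. The element $z_{i-1} = a_{i-1}^{p_1 \cdots p_{i-1}}$ commutes with $a_{i-1}$. It does not commute with $a_i$, as one sees in the quotient $\ZZ/p_i * \ZZ/p_i$ of the amalgam $\langle a_{i-1},a_i \rangle$. Hence $h \notin C_{i-1}$. Since roots in the free group $N_k$ are unique, no non-zero power of $h$ commutes with $z_{i-1}$. This proves the claim. As $k \geq 2$, it also shows that $N_k$ is not cyclic.

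For a coset $gC_i \subseteq N_k$, let $Y(gC_i) \subseteq \mathcal{Z}$ be the closure of the set of marked groups $(H_k,(a_0,a_k,x))$ with $x \in gC_i$. Writing $g$ and $z_i$ as words in $a_0$ and $a_k$, we may regard $[g^{-1}x,z_i]$ as an element of $\FF_3$. This element is trivial at every point of $Y(gC_i)$, and non-trivial at every point of $Y(g_1C_i)$ if $g_1C_i \neq gC_i$. So distinct cosets of $C_i$ give disjoint sets.

We show by induction on $i$ that $Y(gC_i)^{(i)} \neq \varnothing$. This is clear for $i = 0$. For $i \geq 1$, the set $Y(gC_i)$ contains infinitely many disjoint sets of the form $Y(g_1C_{i-1})$. So the compact set $Y(gC_i)^{(i-1)}$ is infinite, and it has a non-isolated point. Thus $\mathcal{Z}^{(k)} \neq \varnothing$ for every $k$, and the lemma follows by compactness.
\end{proof}

\begin{prop} \label{prop:lower-ad}
We have $\ot(\Xiad) \geq \omega^{\omega^2}$.
\end{prop}

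\begin{proof}
Fix $q \geq 1$. Given $q$ of the marked groups used to define $\mathcal{Z}$, with indices $k_1,\ldots,k_q$, amalgamate them by identifying their first generators with a single element $t$. The result is the free-by-cyclic group
\[
(N_{k_1} * \cdots * N_{k_q}) \rtimes \langle t \rangle.
\]
Mark it by concatenating the $q$ triples. The underlying generating set is adapted. The marked group lies in $\mathcal{X}_\theta$, where $\theta \colon \FF_{3q} \to \ZZ$ takes the values $1,1,0$ on each triple. Let $\mathcal{Z}_q \subseteq \mathcal{X}_\theta$ be the closure of the set of marked groups obtained in this way.

Passing to the subgroups generated by the $q$ triples defines a continuous map $\mathcal{Z}_q \to \mathcal{Z}^q$. Its image is compact and dense, so it is surjective. By Lemma~\ref{lem:omega}, \ref{D2} and \ref{D1}, we have $\mathcal{Z}_q^{(\omega \cdot q)} \neq \varnothing$. Since $e$ is continuous and finite-to-one on $\mathcal{Z}_q$, another application of \ref{D1} gives $e(\mathcal{Z}_q)^{(\omega \cdot q)} \neq \varnothing$. The set $e(\mathcal{Z}_q)$ lies in the closure of $\Xiad$. So \ref{D3} gives $\ot(\Xiad) \geq \omega^{\omega \cdot q}$ for every $q$.
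\end{proof}

\subsection{Minimal growth rates}

To find accumulation points of $\Ximin$ we need to control all generating sets of our examples at once. We do this for free products of cyclic groups. Apart from cyclic groups and $\ZZ/2 * \ZZ/2$, the finitely generated ones lie in $\mathcal{C}$ and have trivial centre. The next lemma uses the rectification principle of additive combinatorics \cite{BLR}.

\begin{lem} \label{lem:rectify}
Let $A = \ZZ/p_1 * \cdots * \ZZ/p_j * \FF_l$, where $p_1,\ldots,p_j$ are distinct primes and $l \geq 0$. If a finitely presented group $H$ surjects onto $A * \ZZ/p$ for infinitely many primes $p$, then it surjects onto $A * \ZZ$.
\end{lem}

\begin{proof}
Choose a finite presentation of $H$ with $n \geq 1$ relators, each of length three. Let $\varphi \colon H \to A * \ZZ/p$ be surjective, where $p > 3^{3n}$ is a prime different from the $p_i$. Write the images of the generators as reduced words in the free product of $A$ and $\ZZ/p$.

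Suppose that three reduced words have trivial product. Then their concatenation can be reduced to the empty word by cancelling pairs of mutually inverse syllables and, at most once, deleting three syllables which lie in the same factor and have trivial product. Let $E \subseteq \ZZ/p$ be the set of syllables from $\ZZ/p$ which occur in such a triple for one of the relators. Then $|E| \leq 3n$.

Divide $\mathbb{R}/p\ZZ$ into three half-open arcs of equal length. By the pigeonhole principle there are distinct $u_1,u_2 \in \ZZ/p$ such that $u_1b$ and $u_2b$ lie in the same arc for every $b \in E$. Put $u = u_1 - u_2$. For $b \in \ZZ/p$, let $\hat{b}$ be the integer in $(-p/2,p/2)$ representing $ub$. The map $b \mapsto \hat{b}$ commutes with negation, and $|\hat{b}| < p/3$ for $b \in E$. So if $b_1,b_2,b_3 \in E$ have sum zero, then $\hat{b}_1 + \hat{b}_2 + \hat{b}_3 = 0$.

Replacing every syllable $b \in \ZZ/p$ by $\hat{b}$ in the images of the generators therefore defines a homomorphism $\hat\varphi \colon H \to A * \ZZ$. We recover $\varphi$ by composing with the map which fixes $A$ and sends $1 \in \ZZ$ to $u^{-1} \in \ZZ/p$. Hence $J = \hat\varphi(H)$ surjects onto $A * \ZZ/p$.

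By the Kurosh subgroup theorem, $J$ is the free product of a free group $\FF_s$ and finitely many cyclic groups with orders among the $p_i$. Let $I$ be the set of indices $i$ for which the order $p_i$ occurs. The group $J$ surjects onto
\[
\Big( \mathop{\ast}_{i \notin I} \ZZ/p_i \Big) * \FF_l * \ZZ/p,
\]
and its finite free factors have trivial image there. So Grushko's theorem gives $s \geq (j - |I|) + l + 1$. It follows that $J$, and hence $H$, surjects onto $A * \ZZ$.
\end{proof}

\begin{lem} \label{lem:min-limit}
Let $A$ be as in Lemma~\ref{lem:rectify}, with $j \geq 1$. Then $\emin(A * \ZZ/p) < \emin(A * \ZZ)$ for every odd prime $p$, and $\emin(A * \ZZ/p) \to \emin(A * \ZZ)$ along some sequence of primes tending to infinity.
\end{lem}

\begin{proof}
The minima exist by Theorem~\ref{thm:general}\ref{it:gen-wo}, and the inequality follows from Proposition~\ref{prop:tight}. Choose a generating set of minimal growth rate for each $A * \ZZ/p$. By Corollary~\ref{cor:generators}, these sets define points $G_p \in \mathcal{U}_m$ for a fixed $m$. Along some sequence of primes, $G_p$ converges to a point $L \in \mathcal{U}_m$, and then $e(G_p) \to e(L)$.

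Let $E$ be the kernel of $\FF_m \to L$, and let $E_0 \subseteq E$ be given by Corollary~\ref{cor:en}. The finitely presented group $\langle x_1,\ldots,x_m \mid E_0 \rangle$ surjects onto infinitely many of the $G_p$. By Lemma~\ref{lem:rectify}, it surjects onto $A * \ZZ$. By the choice of $E_0$, this surjection factors through $L$. Hence $e(L) \geq \emin(A * \ZZ)$, and the lemma follows.
\end{proof}

\begin{prop} \label{prop:lower-min}
We have $\ot(\Ximin) \geq \omega^\omega$.
\end{prop}

\begin{proof}
Fix $k \geq 2$. For $1 \leq j \leq k$ and distinct odd primes $p_1,\ldots,p_j$, put
\[
Q(p_1,\ldots,p_j) = \ZZ/p_1 * \cdots * \ZZ/p_j * \FF_{k-j}.
\]
The group $T = \langle a_1,\ldots,a_k \mid a_1^{p_1} = \cdots = a_k^{p_k} \rangle$ is free-by-cyclic, as the map $a_i \mapsto p_1 \cdots p_k/p_i$ to $\ZZ$ shows. The central subgroup $\langle a_1^{p_1} \rangle$ meets $T'$ trivially, and the quotient by it is $Q(p_1,\ldots,p_k)$. Any generating set of this quotient lifts to one of $T$ after adding $a_1^{p_1}$. So Lemma~\ref{lem:central} gives $\emin(Q(p_1,\ldots,p_k)) = \emin(T) \in \Ximin$.

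By Lemma~\ref{lem:min-limit} and downward induction on $j$, the number $\emin(Q(p_1,\ldots,p_j))$ lies in the $(k-j)$-th derived set of the closure of $\Ximin$. Taking $j = 1$ and using \ref{D3}, we get $\ot(\Ximin) \geq \omega^{k-1}$ for every $k$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
The lower bounds are Propositions~\ref{prop:lower-ad} and~\ref{prop:lower-min}. For any epimorphism $\theta \colon \FF_m \to \ZZ^r$, Proposition~\ref{prop:noetherian} and \ref{D1} show that the compact set $e(\mathcal{X}_\theta)$ has empty $\omega^{r+1}$-th derived set. By \eqref{eq:bounded}, every bounded part of the closure of $\Xi$ lies in the union of $\{1\}$ with such a set. So the closure of $\Xi$ has empty $\omega^\omega$-th derived set, and $\ot(\Xi) \leq \omega^{\omega^\omega}$ by \ref{D3}.

Now let $G = F \rtimes \langle t \rangle$ with $F$ non-abelian, and let $S \subseteq F \cup Ft$ be a generating set with $e(G,S) \leq \lambda$. By Corollary~\ref{cor:generators}, the image of $S$ in $G/Z(G)$ has at most $m(\lambda)$ elements. Both $F$ and $Ft$ map injectively to $G/Z(G)$, so $|S| \leq 2m(\lambda)$. Hence $(G,S)$ defines a point of $\mathcal{X}_\theta$ for one of the finitely many epimorphisms $\theta \colon \FF_{2m(\lambda)} \to \ZZ$ sending each basis element to $0$ or $1$. Here $r = 1$, so the closure of $\Xiad$ has empty $\omega^2$-th derived set. By \ref{D3}, we conclude that $\ot(\Xiad) \leq \omega^{\omega^2}$.
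\end{proof}

\end{document}
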